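# Trap-size scaling of bipartite entanglement in the XY chain: exact scaling functions and corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the quantum XY chain near its Ising critical point, in a transverse field that varies slowly and confines the fermionic excitations. We prove that the von Neumann entropy and the Rényi entropies of order $\alpha>1$ have a universal trap-size scaling limit. The scaling functions are expressed through one Fredholm determinant, built from a Dirac operator with a space-dependent mass. The analytic continuation of this determinant gives all corrections to scaling down to $O(\xi^{-1+\varepsilon})$, where $\xi$ is the length induced by the trap. For power-law traps this establishes the behaviour found numerically by Campostrini and Vicari, including their conjecture on the anisotropy dependence of the leading Rényi correction. The result also holds off criticality and for traps of general shape.

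## 1. Introduction

The entanglement between two parts of a critical chain grows as the logarithm of the largest available length, with a coefficient fixed by the central charge [1, 2]. In a confined system this length is set by the trap. Campostrini and Vicari [3] studied the resulting trap-size scaling (TSS) numerically, for hard-core bosons and for the XY chain

$$H_{\rm XY}=-\sum_j\Big[\tfrac{1+\gamma}{2}\sigma^x_j\sigma^x_{j+1}+\tfrac{1-\gamma}{2}\sigma^y_j\sigma^y_{j+1}+h_j\sigma^z_j\Big],\qquad\gamma>0, \tag{1}$$

with $h_j=\mu+(|x_j|/l)^p$. For $\mu=1$ and a cut at distance $x$ from the centre of the trap, their data for $S_\alpha=(1-\alpha)^{-1}\ln{\rm Tr}\rho_A^\alpha$ indicated

$$S_\alpha=C_\alpha\Big[\ln(R_\alpha\xi_1)+\ln\frac{8\gamma}{\pi}+y_\alpha+f_\alpha(x/\xi_1)+O(\xi_1^{-1/\alpha})\Big],\qquad \xi_1\approx a_1\gamma^{\theta/p}l^\theta . \tag{2}$$

Here $C_\alpha=(1+\alpha^{-1})/24$, $\theta=p/(p+1)$, and $y_\alpha$ is a known constant of the homogeneous chain. The quantities $a_1$, $R_\alpha$ and $f_\alpha$ appeared to be independent of $\gamma$. They also guessed that the leading correction is proportional to $\gamma^{-(p+2)/[(p+1)\alpha]}\,l^{-\theta/\alpha}$, and they left an analytic derivation open.

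For hard-core bosons the leading behaviour has since been obtained from conformal field theory in curved space [4]. That method does not apply to (1), where the trap is a mass term and cannot be removed by a change of metric. The continuum limit of the low-lying modes was derived in Refs. [5, 6]. Entanglement with an inhomogeneous mass has been studied by scaling arguments and numerical fits [7–9]. The homogeneous gapped chain is exactly solved [10–12], and its $\xi^{-1/\alpha}$ corrections, of the unusual type discussed in Ref. [13], were extracted in Ref. [14]. To our knowledge, (2) has remained unproved and no formula for its scaling functions or amplitudes has been given.

In this paper we prove an asymptotic formula that is more precise than (2) for every $\alpha>1$. It covers the whole critical window and general confining profiles, and it includes the von Neumann entropy with an error $O(\xi^{-1+\varepsilon})$. The main step is to show that, in the eigenbasis of a homogeneous gapped chain, the lattice problem is the continuum problem sampled at equally spaced points.

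Sec. 2 states the result. Sec. 3 treats the homogeneous chain and Sec. 4 the continuum limit. The proof is completed in Sec. 5 and applied to power-law traps in Sec. 6. Sec. 7 contains our conclusions.

## 2. Bipartite entanglement with a slowly varying transverse field

Let $a=1/\xi$, and take

$$h_j=1+\gamma a\,m(y_j),\qquad y_j=(j+\tfrac12)a .$$

The profile $m$ is locally Lipschitz and tends to $+\infty$ as $|y|\to\infty$. For some $M$ it satisfies

$$m(y)\ge 1/M\ \ \text{for }|y|\ge M,\qquad |m(y)|\le M(1+|y|)^M,\qquad |m'|\le M(1+|m|). \tag{3}$$

It need not be symmetric, and it may be negative on a bounded set. We cut an open chain of $L$ sites, centred at $y=0$, in the middle, and let $L\to\infty$ at fixed $\xi$. Constants in our estimates depend only on $M$, $\gamma$, $\alpha$ and the exponents $\varepsilon,\beta$ introduced below.

We identify lattice functions with step functions on the cells $[ja,(j+1)a)$, and write $P$ for the projection of $L^2(\mathbb R)$ onto them. With $(\nabla f)_j=(f_{j+1}-f_j)/a$, the Jordan–Wigner transformation gives the one-particle matrix $\gamma aD^a$, where

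$$D^a=m(y_j)-c_+\nabla-c_-\nabla^*,\qquad c_\pm=\frac{1\pm\gamma}{2\gamma}.$$

Its continuum counterpart is $D=m-\partial_y$. Let $\chi_\pm$ be the indicators of the two half-lines, and set

$$B=\chi_+\,D(D^*D)^{-1/2}\chi_- .$$

After reflecting the negative half-line, $B$ is a contraction on $L^2(\mathbb R_+)$. We define $B^a$ in the same way from $D^a$.

The correlation-matrix method [1, 15] expresses the entropies of a finite chain through the singular values of the corresponding block. A singular value $\sigma=1/\cosh\pi k$ gives a fermionic mode with probabilities $e^{\pm\pi k}/(2\cosh\pi k)$. It contributes to $S_\alpha$ the amount

$$\eta_\alpha(\sigma)=\Psi_\alpha(k)=\frac{\ln(2\cosh\pi\alpha k)-\alpha\ln(2\cosh\pi k)}{1-\alpha}, \tag{4}$$

with the limit understood at $\alpha=1$. We check in Sec. 4 that the limit $L\to\infty$ is $S_\alpha=\sum_n\eta_\alpha(\sigma_n(B^a))$.

The operator $B$ is determined by an ordinary differential equation. Let $f_\pm$ be the solutions of $f''=(m^2+m'+\omega^2)f$ that decay at $\pm\infty$. The Green function of $D^*D+\omega^2$ then gives the kernel

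$$B(y,y')=\frac2\pi\int_0^\infty d\omega\,\frac{(mf_+-f_+')(y)\,f_-(-y')}{f_+f_-'-f_+'f_-},\qquad y,y'>0 . \tag{5}$$

Let $B_0$ be this operator for $m\equiv1$. We shall see that $w=B-B_0$ is of trace class, so we can define

$$\Delta(k)=\det\big[(1-z^2B^*B)(1-z^2B_0^2)^{-1}\big],\qquad z=\cosh\pi k,\quad 0<{\rm Im}\,k\le\tfrac12 . \tag{6}$$

This function depends only on $m$, and it is positive when $z^2<1$. Finally, let

$$\mathcal K_\alpha=\Big\{\frac{2j+1}{2\alpha}:\ j=0,1,\dots,\ \ 2j+1<\alpha\Big\},$$

$$g_\alpha(t)=\frac{\alpha\sin\pi\alpha}{(1-\alpha)(\cosh2\pi\alpha t+\cos\pi\alpha)}\quad(\alpha>1),\qquad g_1(t)=\frac{\pi}{2\sinh^2\pi t}.$$

Sums over $\mathcal K_\alpha$ are omitted when $\alpha=1$.

**Theorem.** *The function $\Delta$ continues analytically to $|{\rm Im}\,k|<1/2$, $k\ne0$. For every $\gamma>0$, $\alpha\ge1$ and $\varepsilon>0$, as $\xi\to\infty$,*

$$S_\alpha=C_\alpha\ln(8\gamma\xi)+\Phi_\alpha[m]+\frac1{1-\alpha}\sum_{\kappa\in\mathcal K_\alpha}\ln\!\big[1+b(\kappa)(8\gamma\xi)^{-2\kappa}\big]+O(\xi^{-1+\varepsilon}), \tag{7}$$

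*where*

$$\Phi_\alpha[m]=\frac1{1-\alpha}\sum_{\kappa\in\mathcal K_\alpha}\ln\Delta(i\kappa)+\int_0^\infty g_\alpha(t)\ln\Delta(t+\tfrac i2)\,dt,\qquad b(\kappa)=\frac{\Delta(-i\kappa)}{\Delta(i\kappa)} . \tag{8}$$

For integer $\alpha\ge2$ the integral vanishes. For example, $\Phi_2=-\ln\Delta(i/4)$ and $\Phi_3=-\frac12\ln\Delta(i/6)$.

The function $b$ is analytic on $(0,1/2)$ and is not identically zero, because $\Delta$ is not. For a given profile, the exponent $1/\alpha$ of the leading correction is therefore exact for all $\alpha>1$ outside a discrete set.

Corrections obtained by continuing the leading amplitude are familiar from the generalized Fisher–Hartwig treatment of the homogeneous XX chain [16]. No Toeplitz structure is available here.

## 3. The homogeneous chain

The spectrum in this section is known [10, 11]. We derive it because we also need the eigenvectors.

For ${\rm Re}\,s>0$, let $e^a_s$ take the value $\lambda^j/(1+as/2)$ on the cell $j\ge0$, where $\lambda=(1-as/2)/(1+as/2)$. These functions satisfy $\int e^a_se^a_{s'}\,dy=1/(s+s')$, just as the exponentials $e^{-sy}$ do.

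As a reference we take the constant mass

$$m_a=\frac{1+a/(2\gamma)}{1-a^2/4}=1+O(a),\qquad \Lambda=\frac{m_a}{m_a-1}=2\gamma\xi\,[1+O(a)],$$

and call the corresponding block $B^a_0$. With this choice $D^a$ multiplies the sequence $\lambda^j$ by $m_aN(s)^2/(1-a^2s^2/4)$, where

$$N(s)=\sqrt{(1+s)(1-s/\Lambda)} .$$

The Brillouin zone is the imaginary $s$ axis, on which the polar factor of $D^a$ has symbol $N(s)/N(-s)$. Hence

$$B^a_0=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{N(s)}{N(-s)}\,e^a_s\otimes e^a_s\,ds=\frac1\pi\int_1^\Lambda\frac{N(t)}{\hat N(t)}\,e^a_t\otimes e^a_t\,dt, \tag{9}$$

where $\hat N(t)=\sqrt{(t-1)(1+t/\Lambda)}$. The second form follows by closing the contour around the cut $[1,\Lambda]$.

The Schwarz–Christoffel map

$$r_a(s)=\tau\int_1^s\frac{dt}{\sqrt{(t^2-1)(1-t^2/\Lambda^2)}}$$

takes the upper half-plane onto a rectangle. We fix $\tau$ so that $1,\Lambda,-\Lambda,-1$ go to $0,W,W+i\pi,i\pi$. The expansions of the complete elliptic integrals give

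$$\tau=1+O(a^2),\qquad W=\ln4\Lambda+O(a^2\ln\xi)=\ln(8\gamma\xi)+O(a).$$

**Lemma 1.** *Let $k_n=(n+\frac12)\pi/W$, $n\ge0$. The operator $B^a_0$ has a real orthonormal eigenbasis $\phi_n$ of $PL^2(\mathbb R_+)$, with eigenvalues $1/\cosh\pi k_n$, and*

$$\langle\phi_n,e^a_s\rangle=\sqrt{\frac\pi W}\sqrt{\frac{2\tau}{\cosh\pi k_n}}\;\frac{\cos k_nr_a(s)}{N(s)} . \tag{10}$$

*In the continuum, with $r(s)={\rm arccosh}\,s$, the map*

$$e^{-sy}\mapsto\sqrt{\frac2{\cosh\pi k}}\;\frac{\cos kr(s)}{\sqrt{1+s}} \tag{11}$$

*extends to a unitary map onto $L^2(\mathbb R_+,dk)$. It turns $B_0$ into multiplication by $1/\cosh\pi k$.*

*Proof.* Let $f_n=\cos(k_nr_a)/N$. Since $\cos k_nW=0$, this function is real on the real axis outside $[-\Lambda,-1]$ and is bounded near $\Lambda$. It therefore extends analytically to $\mathbb C\setminus[-\Lambda,-1]$, and it vanishes at infinity.

At $s=-t+i0$ with $1<t<\Lambda$, we have $r_a(s)=r_a(t)+i\pi$ and $N(s)=i\hat N(t)$. Cauchy's formula gives

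$$f_n(s)=\frac{\cosh\pi k_n}\pi\int_1^\Lambda\frac{N(t)}{\hat N(t)}\,\frac{f_n(t)}{s+t}\,dt. \tag{12}$$

A suitable multiple $\phi_n$ of $\int(N/\hat N)f_ne^a_t\,dt$ thus satisfies (10). By (9) it is an eigenvector with the stated eigenvalue.

Since $dt/(N\hat N)=dr_a/\tau$, the orthogonality of the functions $\cos k_nr$ on $(0,W)$ gives $\langle\phi_n,B^a_0\phi_{n'}\rangle=\delta_{nn'}/\cosh\pi k_n$. Their completeness shows that a vector orthogonal to all $\phi_n$ is orthogonal to $e^a_t$ for $1<t<\Lambda$. Such a vector vanishes by analyticity in $t$.

In the continuum, the integral $\int_0^\infty dk\,\cos kr/\cosh\pi k=1/[2\cosh(r/2)]$ shows that (11) preserves the products $1/(s+s')$. The range is dense by uniqueness of the cosine transform. Equations (9) and (12) hold with $\Lambda=\infty$ and every real $k$, which gives the last assertion. ∎

For an even function $\Psi$ that is analytic and integrable in a strip around the real axis, Poisson summation reads

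$$\frac\pi W\sum_{n\ge0}\Psi(k_n)=\int_0^\infty\Psi\,dk-\int_{\mathbb R+i0}\frac{\Psi(k)\,dk}{1+e^{-2iWk}} . \tag{13}$$

From now on we fix $0<\beta<1/2$, larger than every element of $\mathcal K_\alpha$.

Apply (13) to $\Psi_\alpha$, for which $\int_0^\infty\Psi_\alpha\,dk=\pi C_\alpha$. Integrate the last term by parts and move the contour to ${\rm Im}\,k=\beta$. The poles of $\Psi_\alpha'$ that are crossed lie at $i\mathcal K_\alpha$ and have residue $1/(1-\alpha)$. As in Ref. [14], the entropy of the reference chain is then

$$S^0_\alpha=C_\alpha W+\frac1{1-\alpha}\sum_{\kappa\in\mathcal K_\alpha}\ln(1+e^{-2\kappa W})+O(a^{2\beta}). \tag{14}$$

## 4. The continuum limit in the presence of the trap

### 4.1. Resolvent estimates

For an operator $A$ we write $\mathbf A=\begin{pmatrix}0&A^*\\A&0\end{pmatrix}$. For real $\omega$, set

$$R=(\mathbf D-i\omega)^{-1},\qquad R^a=(\mathbf D^a-i\omega)^{-1}P,\qquad\Omega=1+|\omega| .$$

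Then $B$ is the lower-left entry of $\pi^{-1}\int\chi_+R\chi_-\,d\omega$, and likewise on the lattice.

The operator $\chi_+R\chi_-$ has rank at most two, because its range consists of solutions of a first-order $2\times2$ system. Its lattice version equals $\chi_+R^a[\chi_-,\mathbf D^a]R^a$, and so has rank at most four.

Norm-resolvent convergence of discretized Dirac operators is studied in Ref. [17]. We give a direct proof that allows an unbounded mass.

**Lemma 2.** *Assume (3). For small $a$ and all real $\omega$,*

$$\|R\|+\|R^a\|\le C/\Omega,\qquad\|R^a-R\|\le Ca .$$

*There is $\delta>0$ such that $\|e^\varphi Re^{-\varphi}\|\le C/\Omega$ whenever $|\varphi'|\le3\delta\Omega$. The same bound holds for $R^a$ whenever $|\varphi'|\le\delta$.*

*Proof.* The inverse of $D$ has kernel $\exp(-\int_y^{y'}m)$ for $y'>y$, and zero otherwise. By (3) this decays exponentially in $y'-y$. Thus $\mathbf D$ has a gap at zero, and $\|R\|\le C/\Omega$.

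Write $D^a=m+T$, with

$$T=-\tfrac12(\nabla-\nabla^*)+\tfrac a{2\gamma}\nabla^*\nabla .$$

The Fourier symbol shows that ${\rm Re}\,T\ge0$ and $\|Tf\|\ge\min(1,\gamma^{-1})\|\nabla f\|$. Choose $\tilde m=m+C\ge1$. By (3), $\|[\tilde m^{1/2},T]f\|\le C\|\tilde m^{1/2}f\|$, so ${\rm Re}\langle\tilde mf,Tf\rangle\ge-C\|\tilde mf\|\|f\|$. Expanding $\|(\tilde m+T)f\|^2$ gives

$$\|\nabla f\|+\|mf\|\le C(\|D^af\|+\|f\|). \tag{15}$$

The same argument applies to the adjoint, and in the continuum with $\partial_y$ in place of $\nabla$.

Let $f_\ell$ and $f_r$ be the step functions formed from the values of $f$ at the left and right ends of the cells. Since $c_+-c_-=1$, we have $Pf'=c_+\nabla f_\ell+c_-\nabla^*f_r$. Therefore

$$(PD-D^aP)f=P\,(m-m(y_j))f-c_+\nabla(f_\ell-Pf)-c_-\nabla^*(f_r-Pf).$$

The product of this expression with a step function $g$ is at most

$$Ca\,(\|g\|+\|\nabla g\|)\,(\|f\|+\|f'\|+\|mf\|).$$

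The same holds for the adjoints. Now use (15) in the identity

$$R^a-R=R^a(P\mathbf D-\mathbf D^aP)R-(1-P)R .$$

At $\omega=1$ we obtain $\|R^a-R\|\le Ca$, which shows that $\mathbf D^a$ has a gap uniform in small $a$. The same identity then gives the estimate for all $\omega$.

The weighted bounds follow from the Combes–Thomas argument [18]. Conjugation by $e^\varphi$ changes the operator by at most $C\sup|\varphi'|$, and a Neumann series converges if $\delta$ is small. ∎

We can now justify the limit $L\to\infty$ at fixed $a$. Removing the two bonds at the ends of the finite chain is a bounded perturbation that tends to zero strongly. Since $\mathbf D^a$ has compact resolvent, the resolvents converge in norm. The integrands $\chi_+R_L\chi_-$ have rank at most four and norm $O(\Omega^{-2})$ uniformly in $L$, by the commutator formula above. The finite-chain blocks therefore converge to $B^a$ in the trace norm $\|\cdot\|_1$.

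The entropies converge as well, because $\eta_\alpha$ is Lipschitz for $\alpha\ge1$ and Mirsky's inequality [19] gives

$$\sum_n|\sigma_n(A)-\sigma_n(A')|\le\|A-A'\|_1 . \tag{16}$$

### 4.2. The perturbation due to the trap

Set $w^a=B^a-B^a_0$. For ${\rm Re}\,s>0$ define the unit vector $u_s$ and the weight $\langle s\rangle$ by

$$u_s(y)=\sqrt{2\,{\rm Re}\,s}\;e^{-sy},\qquad\langle s\rangle=|s|^{3/2}({\rm Re}\,s)^{-1/2}\ge|s| .$$

**Lemma 3.** *The operator $w$ is of trace class, and $\|w^a-w\|_1\le Ca^{2\beta}$. There is a complex measure $\nu$, supported on ${\rm Re}\,s,{\rm Re}\,s'\ge\delta$, such that*

$$w=\int|u_s\rangle\langle u_{s'}|\,d\nu(s,s'),\qquad\int(\langle s\rangle+\langle s'\rangle)^{2\beta}\,d|\nu|\le C . \tag{17}$$

*Proof.* Let $R_0$ be the resolvent for $m\equiv1$, and put $y_\pm=\max(\pm y,0)$. Then

$$F(\omega):=\chi_+(R-R_0)\chi_-=-\big[\chi_+Re^{\delta y_-}\big]\big[(m-1)e^{-\delta|y|}\sigma^x\big]\big[e^{\delta y_+}R_0\chi_-\big]. \tag{18}$$

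By Lemma 2, $\|F\|\le C\Omega^{-2}$. The same holds for the lattice analogue $F^a$, in which $m(y_j)-m_a$ replaces $m-1$. The ranks are bounded, so both integrals over $\omega$ converge in trace norm.

Restrict the middle factor to $|y|\le Y$, where $Y\approx C\ln\xi$ is a multiple of $a$. This changes $F$ and $F^a$ by $O(a\Omega^{-2})$. In the restricted products, replace the two resolvents and the mass difference by their lattice versions one at a time. Lemma 2 gives

$$\|F^a-F\|\le C\min\big(\Omega^{-2},\,aY^M/\Omega\big).$$

Integration over $\omega$ yields $\|w^a-w\|_1\le CaY^{M+1}\le Ca^{2\beta}$.

To prove (17), let $G(y,y')$, with $y>0>y'$, be the kernel of $\chi_+R\chi_-$. Conjugate $\chi_+R\chi_-$ and (18) by $e^{2\delta\Omega y}$. Lemma 2 and the rank bounds show that, after multiplication by $e^{2\delta\Omega(y-y')}$, the kernels $G$ and $F$ have $L^2$ norms $O(\Omega^{-1})$ and $O(\Omega^{-2})$ respectively.

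In each variable, $G$ satisfies the homogeneous Dirac equation, whose coefficients are linear in $\omega$ and $m$. Subtracting the equations for $m\equiv1$ and using (3), we find for $0\le i,j\le2$

$$|\partial_y^i\partial_{y'}^jF|\le C\Omega^{i+j}|F|+C\Omega^{i+j-1}(1+y-y')^{C}|G| .$$

It follows that

$$f(t,t')=\Omega^{-1}e^{\delta(t+t')}F_{21}(t/\Omega,-t'/\Omega)$$

has norm $O(\Omega^{-2})$ in the Sobolev space $H^2(\mathbb R_+)\otimes H^2(\mathbb R_+)$. Extend it boundedly to the plane, one variable at a time. Since $3\beta<3/2$, the Cauchy–Schwarz inequality gives for its Fourier transform

$$\int|\hat f(q,q')|\,(1+|q|)^{3\beta}(1+|q'|)^{3\beta}\,dq\,dq'\le C\Omega^{-2}.$$

Fourier inversion writes $F_{21}$ as a superposition of the operators $|u_s\rangle\langle u_{s'}|$, with $s=\Omega(\delta+iq)$, $s'=\Omega(\delta-iq')$ and weight proportional to $\hat f$. We have $\langle s\rangle\le C\Omega(1+|q|)^{3/2}$, and $\Omega^{2\beta-2}$ is integrable. Integration over $\omega$ gives (17). ∎

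## 5. Asymptotic behaviour of the entanglement entropies

### 5.1. The lattice as a sampling of the continuum

Let $\mathcal E$ be the Hardy space of even analytic functions on the strip $|{\rm Im}\,k|<\beta$, with the $L^2$ norm of the boundary values. Let $\psi_s(k)$ be the image of $u_s$ under (11).

We define two maps from $\mathcal E$ to $L^2(\mathbb R_+)$. The map $J$ restricts a function to $k>0$ and inverts (11), so that $J\psi_s=u_s$. The map $J_a$ samples it:

$$J_af=\sqrt{\pi/W}\,\sum_nf(k_n)\,\phi_n .$$

Both are bounded, uniformly in $a$. For $J_a$ this follows from (13), on moving the contour to ${\rm Im}\,k=\beta$.

**Lemma 4.** *For ${\rm Re}\,s\ge\delta$,*

$$\|\psi_s\|_{\mathcal E}\le C|s|^\beta,\qquad\|J_a\psi_s-u_s\|\le C\min(1,a\langle s\rangle).$$

*Proof.* Put $\zeta=\pi/2-|{\rm Im}\,r(s)|$. Since ${\rm Re}\,s=\cosh({\rm Re}\,r)\sin\zeta$ and $\cosh({\rm Re}\,r)\le|1+s|$, we have $\zeta\ge{\rm Re}\,s/|1+s|$. Equation (11) then gives, for real $k$ and $|\beta'|\le\beta$,

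$$|\psi_s(k+i\beta')|^2\le C\,\zeta\,e^{-2\zeta|k|}\,|s|^{2|\beta'|}.$$

This proves the first bound. It also gives $\|J_a\psi_s\|\le C$, because

$$\frac\pi W\sum_ne^{-tk_n}\le\frac1t\qquad(t>0). \tag{19}$$

It remains to treat the case in which $a\langle s\rangle$ is smaller than a suitable constant. Put $u^a_s=\sqrt{2\,{\rm Re}\,s}\,e^a_s$. Since $-a^{-1}\ln\lambda=s+O(a^2|s|^3)$, a comparison of the exponentials gives

$$\|u^a_s-u_s\|\le C\big(a|s|+a^2|s|^3/{\rm Re}\,s\big)\le Ca\langle s\rangle .$$

Next compare the coefficients of $u^a_s$, given by (10), with those of $J_a\psi_s$. Their prefactors agree up to a factor $1+O(a|s|)$. The integral defining $r_a$ gives

$$|r_a(s)-r(s)|\le Ca^2|s|^2\le C(a\langle s\rangle)^2\zeta\le\zeta/2 .$$

Replacing $r_a$ by $r$ therefore changes the $n$th coefficient by an amount whose square is at most

$$C\,\frac\pi W\,(a\langle s\rangle)^4\,\zeta^3k_n^2\,e^{-\zeta k_n}.$$

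By (19), these squares sum to $O((a\langle s\rangle)^4)$. ∎

By (17) and Lemma 4, the operator $\hat w=\int|\psi_s\rangle\langle\psi_{s'}|\,d\nu$ is of trace class on $\mathcal E$. Using $\min(1,x)\le x^{2\beta}$ together with Lemma 3, we obtain

$$w=J\hat wJ^*,\qquad\|w^a-J_a\hat wJ_a^*\|_1\le Ca^{2\beta}. \tag{20}$$

Thus a single operator $\hat w$, independent of $a$ and $\gamma$, describes the trap both in the continuum and on the lattice.

### 5.2. The determinants

We use the standard properties of Fredholm determinants [20], in particular $\det(1+AA')=\det(1+A'A)$ and $|\det(1+A)|\le e^{\|A\|_1}$. Block triangular factorization turns (6) into

$$\Delta=\det\big[1-z\mathbf w(1-z\mathbf B_0)^{-1}\big]=\det\nolimits_{\mathcal E\oplus\mathcal E}(1-z\hat{\mathbf w}Q),\qquad Q=J^*(1-z\mathbf B_0)^{-1}J .$$

On the line $k=t+i/2$, $t>0$, we have $z=iv$ with $v=\sinh\pi t$. There $(1-z\mathbf A)^{-1}$ is a contraction for every $A$. Bounding both $\Delta$ and $1/\Delta$, and using ${\rm Tr}\,\mathbf w=0$ for small $v$, we get

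$$|\ln\Delta(t+\tfrac i2)|\le C\|w\|_1\min(v,v^2). \tag{21}$$

This holds for any pair of contractions in place of $B,B_0$, with $C$ depending only on an upper bound for $\|w\|_1$. Since $|g_\alpha(t)|\le C/v^2$, the integral in (8) converges.

Let $\Delta^a$ be the determinant (6) formed from $B^a$ and $B^a_0$.

**Lemma 5.** *The function $\Delta$ has the continuation stated in the Theorem. Moreover,*

$$|\ln\Delta^a(t+\tfrac i2)-\ln\Delta(t+\tfrac i2)|\le C\min(v,\,v^2a^{2\beta}), \tag{22}$$

*and for $\kappa\in\mathcal K_\alpha$,*

$$\ln\Delta^a(i\kappa)=\ln\Delta(i\kappa)+\ln\frac{1+b(\kappa)e^{-2\kappa W}}{1+e^{-2\kappa W}}+O(a^{2\beta}). \tag{23}$$

*Proof.* Replace $w^a$ by $J_a\hat wJ_a^*$. By (16) and (20), this changes $\ln\Delta^a$ by $O(v^2a^{2\beta})$ in (22), and by $O(a^{2\beta})$ in (23). The new determinant is

$$\tilde\Delta=\det(1-z\hat{\mathbf w}Q_a),\qquad Q_a=J_a^*(1-z\mathbf B^a_0)^{-1}J_a .$$

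The resolvent identity gives

$$\frac{\tilde\Delta}\Delta=\det\big[1-\mathcal T(Q_a-Q)\big],\qquad\mathcal T=z\hat{\mathbf w}+z^2\hat{\mathbf w}J^*(1-z\mathbf B)^{-1}J\hat{\mathbf w}. \tag{24}$$

The operators $Q$ and $Q_a$ are diagonal in the channels $\sigma^x=\pm1$. By Lemma 1, their matrix elements between $f,g\in\mathcal E$ are respectively the integral and the sum in (13), for the even function

$$\Psi(k')=\overline{f(\bar k')}\,g(k')\,\frac{\cosh\pi k'}{\cosh\pi k'\mp z}. \tag{25}$$

To estimate $Q_a-Q$, we move the last contour in (13) to ${\rm Im}\,k'=\beta$. There $|1+e^{-2iWk'}|^{-1}\le Ca^{2\beta}$.

*Imaginary $z$.* In the strip we have $|\arg\cosh\pi k'|\le\pi\beta$. The fraction in (25) is therefore bounded uniformly in $v$, and no pole is crossed. Thus $\|Q_a-Q\|\le Ca^{2\beta}$.

Since $\|\mathcal T\|_1\le C(v+v^2)$, equation (24) gives $\ln(\tilde\Delta/\Delta)\le Cv^2a^{2\beta}$ for $v\ge1$. Exchanging the roles of the lattice and the continuum gives the same bound for $\ln(\Delta/\tilde\Delta)$.

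For $v\le1$, the operator $Q_a-Q$ differs by $O(va^{2\beta})$ from its value at $z=0$. That value is the same in both channels, so its product with $\hat{\mathbf w}$ has zero trace. Hence (24) equals $1+O(v^2a^{2\beta})$. The remaining bound $Cv$ in (22) follows by applying (21) to both determinants.

*Real $z=\cos\pi\kappa$.* One pole is crossed, at $k'=i\kappa$ in the channel $+$. Let $\Pi$ be the rank-one operator with form $\overline{f(i\kappa)}g(i\kappa)$ in that channel. The residue gives

$$Q_a-Q=-2\cot\pi\kappa\;\frac{e^{-2\kappa W}}{1+e^{-2\kappa W}}\,\Pi+O(a^{2\beta}).$$

Inserting this in (24) proves (23), with

$$b(\kappa)=1+2\cot\pi\kappa\;{\rm Tr}\,\mathcal T\Pi . \tag{26}$$

*Continuation.* Write the matrix element of $Q$ as $\frac12\int_{\mathbb R}\Psi\,dk'$. The channel $-$ is analytic in $k$ across the real axis. In the channel $+$, the poles $k'=\pm k$ cross the contour when $k$ crosses the real axis away from zero. Deforming the contour continues $Q$, and hence $\Delta$, to $|{\rm Im}\,k|<\beta$, $k\neq0$. The two residues give

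$$Q(-i\kappa)=Q(i\kappa)-2\cot\pi\kappa\;\Pi .$$

Therefore (26) equals $\Delta(-i\kappa)/\Delta(i\kappa)$. Finally, $\beta$ can be taken arbitrarily close to $1/2$. ∎

### 5.3. Proof of the Theorem

We pass from determinants to entropies by a variant of the contour method of Ref. [21]. For $0\le\sigma\le1$ we claim that

$$\eta_\alpha(\sigma)=\frac1{1-\alpha}\sum_{\kappa\in\mathcal K_\alpha}\ln(1-\sigma^2\cos^2\pi\kappa)+\int_0^\infty g_\alpha(t)\ln(1+\sigma^2\sinh^2\pi t)\,dt. \tag{27}$$

Let $\alpha>1$ and $\sigma=1/\cosh\pi k_*$ with $k_*>0$. The function $\mathcal L(k)=\ln(1-\sigma^2\cosh^2\pi k)$ is analytic for $0<{\rm Im}\,k<1$ and has a double zero at $i/2$. Its boundary value on the real axis has an even real part. Its imaginary part there is $-\pi\,{\rm sgn}\,k$ for $|k|>k_*$, and zero otherwise. The derivative

$$\Psi_\alpha'(k)=\frac{\pi\alpha}{1-\alpha}\,(\tanh\pi\alpha k-\tanh\pi k)$$

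is odd and decays exponentially. Hence

$$\Psi_\alpha(k_*)=\frac1{2\pi i}\int_{\mathbb R+i0}\Psi_\alpha'\,\mathcal L\,dk .$$

Move the contour to ${\rm Im}\,k=1/2$. The poles that are crossed give the sum in (27). On the new contour $\mathcal L$ is even in $t$, and the even part of $\Psi_\alpha'(t+i/2)$ is $i\pi g_\alpha(t)$. This gives the integral. The cases $\alpha=1$ and $\sigma=0,1$ follow by continuity.

Now sum (27) over the singular values of $B^a$ and of $B^a_0$, both of which are of trace class. Since $g_\alpha$ has a fixed sign, the sums and the integral can be exchanged:

$$S_\alpha-S^0_\alpha=\frac1{1-\alpha}\sum_{\kappa\in\mathcal K_\alpha}\ln\Delta^a(i\kappa)+\int_0^\infty g_\alpha(t)\ln\Delta^a(t+\tfrac i2)\,dt .$$

By (22), replacing $\Delta^a$ by $\Delta$ in the integral costs at most

$$C\int_0^\infty\min\big(a^{2\beta},\,1/\sinh\pi t\big)\,dt=O(a^{2\beta}\ln\xi).$$

Insert (23) and add (14). The terms $\ln(1+e^{-2\kappa W})$ cancel. Since $W=\ln(8\gamma\xi)+O(a)$, the choice $2\beta>1-\varepsilon$ proves (7). ∎

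## 6. Power-law traps

Let $h_j=\mu+(|x_j|/l)^p$ with $p\ge1$, and cut the chain at distance $x$ from the centre. This is exactly the model of Sec. 2 with

$$\xi=\gamma^{\theta/p}l^\theta,\qquad m(y)=\mu_r+|X+y|^p,\qquad X=\frac x\xi,\qquad\mu_r=\frac{(\mu-1)\xi}\gamma .$$

Condition (3), and hence (7), holds uniformly for bounded $X$ and $\mu_r$. The entropies thus have a TSS limit that is independent of $\gamma$, on both sides of the transition.

The factorization (18), applied to two profiles satisfying (3), gives

$$\|B[m]-B[\tilde m]\|_1\le C\sup_ye^{-\delta|y|}|m-\tilde m| .$$

By (21) and the analogous bound at real $z$, the function $\Phi_\alpha$ is therefore locally Lipschitz in $X$ and $\mu_r$.

Now set $\mu=1$ and write $\Phi_\alpha(X)$ for the scaling function. Ref. [3] defines lengths $\xi_\alpha$ by $S_\alpha|_{x=0}=C_\alpha[\ln\xi_\alpha+\ln(8\gamma/\pi)+y_\alpha]$. Equation (7) gives $\xi_\alpha/\xi\to a_\alpha$, and it proves (2) with

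$$a_\alpha=\pi\exp\Big[\frac{\Phi_\alpha(0)}{C_\alpha}-y_\alpha\Big],\qquad R_\alpha=\frac{a_\alpha}{a_1},\qquad f_\alpha(u)=\frac{\Phi_\alpha(a_1u)-\Phi_\alpha(0)}{C_\alpha}. \tag{28}$$

For $\alpha=1$ the error we obtain is $O(\xi^{-1+\varepsilon})$.

For $\alpha>1$ we also obtain the amplitude of the leading correction. Since $\gamma\xi=\gamma^{(p+2)/(p+1)}l^\theta$,

$$\xi_\alpha=a_\alpha\gamma^{\theta/p}l^\theta\Big[1-\frac{b(1/(2\alpha))}{(\alpha-1)C_\alpha}\Big(8\gamma^{\frac{p+2}{p+1}}l^\theta\Big)^{-1/\alpha}+o(l^{-\theta/\alpha})\Big]. \tag{29}$$

This is the dependence on $\gamma$ guessed in Ref. [3].

We can also determine the scaling function far from the centre.

**Proposition.** *For $\mu=1$ and every $\alpha\ge1$,*

$$\Phi_\alpha(X)=-p\,C_\alpha\ln|X|+o(1)\qquad(|X|\to\infty).$$

*Proof.* For $\Gamma>0$ put $m_\Gamma(y)=\Gamma m(\Gamma y)$. The pairs $(\xi,m)$ and $(\Gamma\xi,m_\Gamma)$ describe the same chain, so (7) implies

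$$\Phi_\alpha[m]=\Phi_\alpha[m_\Gamma]+C_\alpha\ln\Gamma .$$

Choose $\Gamma=|X|^{-p}$, so that $m_\Gamma(y)=|1+y/(X|X|^p)|^p$. By (21) and its real analogue, it suffices to show that $\|B[m_\Gamma]-B_0\|_1\to0$.

Fix $\omega_0>0$. For $|\omega|\ge\omega_0$ the weighted resolvent bound needs no gap, and (18) gives

$$\|F\|\le4\omega^{-2}\sup_ye^{-\omega_0|y|/2}|m_\Gamma-1| .$$

The supremum tends to zero as $|X|\to\infty$.

For $|\omega|<\omega_0$ we use the following bound on the kernel $G_{21}$ of $D(D^*D+\omega^2)^{-1}$:

$$0\le G_{21}(y,y')\le\exp\Big(-\int_{y'}^ym_\Gamma\Big),\qquad y>y' . \tag{30}$$

The right side is the kernel of $(D^*)^{-1}$. Its difference from $G_{21}$ is $\omega^2(D^*)^{-1}(D^*D+\omega^2)^{-1}$, a product of operators with non-negative kernels. This proves the upper bound.

For the lower bound, take $f_\pm>0$ in (5). The function $Df_+$ is a decaying solution for the positive Schrödinger operator $DD^*+\omega^2$, so it has no zeros. It is positive because $f_+(y)=\int_y^\infty\exp(-\int_y^tm_\Gamma)\,(Df_+)(t)\,dt$.

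The mean of $|1+t|^p$ over intervals containing zero is bounded below by some $c_p>0$. For $y>0>y'$, the right side of (30) is therefore at most $e^{-c_p(y-y')}$. Since the ranks are bounded, the frequencies $|\omega|<\omega_0$ contribute $O(\omega_0)$ in trace norm, uniformly in $X$. Letting $|X|\to\infty$ and then $\omega_0\to0$ completes the proof. ∎

In particular $f_\alpha(u)=-p\ln|u|+{\rm const}+o(1)$, with the same leading term for every $\alpha$. Far from the centre, the scaling function is that of a homogeneous chain with the local value of the mass.

## 7. Conclusions

We have derived the bipartite entanglement entropies of the XY chain in a slowly varying confining field, for all anisotropies $\gamma>0$ and all real $\alpha\ge1$. Up to an error $O(\xi^{-1+\varepsilon})$, the lattice enters (7) only through the combination $8\gamma\xi$. The dependence on the trap is contained in the single determinant $\Delta(k)$. Its values in the upper half-plane give the scaling functions, and its continuation gives the amplitudes of the corrections $\xi^{-n/\alpha}$ with $n<\alpha$.

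For power-law traps, this proves the TSS behaviour found numerically in Ref. [3] and identifies its universal quantities through (28). It also proves the conjectured anisotropy dependence of the leading Rényi correction, and it gives the tail of the scaling functions.

Several points remain open. For the von Neumann entropy our error is slightly weaker than the $O(\xi^{-1})$ seen numerically, and we have not determined the amplitude of that term. The constants in (28) are given as Fredholm determinants, which we have not evaluated in closed form or numerically. We have not treated $\alpha<1$, $p<1$, or the Bose–Hubbard model.

## References

[1] G. Vidal, J. I. Latorre, E. Rico and A. Kitaev, Phys. Rev. Lett. **90**, 227902 (2003).

[2] P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).

[3] M. Campostrini and E. Vicari, *Scaling of bipartite entanglement in one-dimensional lattice systems with a trapping potential*, arXiv:1005.3150.

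[4] J. Dubail, J.-M. Stéphan, J. Viti and P. Calabrese, SciPost Phys. **2**, 002 (2017).

[5] T. Platini, D. Karevski and L. Turban, *Gradient critical phenomena in the Ising quantum chain*, arXiv:cond-mat/0611213.

[6] M. Campostrini and E. Vicari, *Trap-size scaling in confined particle systems at quantum transitions*, arXiv:0906.2640.

[7] V. Eisler, F. Iglói and I. Peschel, *Entanglement in spin chains with gradients*, arXiv:0810.3788.

[8] N. Samos Sáenz de Buruaga, S. N. Santalla, J. Rodríguez-Laguna and G. Sierra, *Entanglement in non-critical inhomogeneous quantum chains*, arXiv:2107.12113.

[9] G. Parez, N. Crampé, Q. Labriet, L. Morey and L. Vinet, *Universal scaling of spatially extended zero modes in inhomogeneous SSH chains*, arXiv:2608.11021.

[10] I. Peschel, J. Stat. Mech. P12005 (2004).

[11] A. R. Its, B.-Q. Jin and V. E. Korepin, J. Phys. A **38**, 2975 (2005).

[12] F. Franchini, A. R. Its and V. E. Korepin, J. Phys. A **41**, 025302 (2008).

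[13] J. Cardy and P. Calabrese, J. Stat. Mech. P04023 (2010).

[14] P. Calabrese, J. Cardy and I. Peschel, *Corrections to scaling for block entanglement in massive spin-chains*, arXiv:1007.0881.

[15] I. Peschel, J. Phys. A **36**, L205 (2003).

[16] P. Calabrese and F. H. L. Essler, *Universal corrections to scaling for block entanglement in spin-1/2 XX chains*, arXiv:1006.3420.

[17] H. D. Cornean, H. Garde and A. Jensen, *Discrete approximations to Dirac operators and norm resolvent convergence*, arXiv:2203.07826.

[18] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[19] L. Mirsky, Quart. J. Math. Oxford **11**, 50 (1960).

[20] B. Simon, *Trace Ideals and Their Applications*, 2nd edn (American Mathematical Society, 2005).

[21] B.-Q. Jin and V. E. Korepin, J. Stat. Phys. **116**, 79 (2004).
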